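\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\on}{\operatorname}
\newcommand{\wt}{\operatorname{wt}}

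\begin{document}

\title[Kirillov--Reshetikhin crystals via Jacobi matrices]{Bethe subalgebras and Kirillov--Reshetikhin crystals via Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krylov, Mashanova-Golikova and Rybnikov proved that the eigenlines of a Bethe subalgebra of $Y(\fsl_n)$ in a tensor product of Kirillov--Reshetikhin modules, taken at distant points, form the tensor product of Kirillov--Reshetikhin crystals. We give a short proof. Near a corner of the parameter space, one quadratic Hamiltonian reduces to a pencil of Jacobi matrices, whose eigenvalues cannot cross. At one kind of corner this produces the crystals of $\fsl_3$, and at another it produces the tensor product rule. We use neither a degeneration of the Yangian nor any earlier theorem on crystals of eigenlines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

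\subsection{Crystals}
The irreducible representation $V_\la$ of $\fsl_n$ has a combinatorial model, the crystal $B_\la$ of semistandard tableaux of shape $\la$, with operators $e_p,f_p$ for $1\le p\le n-1$. If $\la=a\varpi_m$ is a rectangle, two more operators $e_0,f_0$ turn $B_\la$ into a crystal for $\hsl_n$. This is the Kirillov--Reshetikhin crystal $\bB_\la$ \cite{kmn2,sh}.

\subsection{Bethe subalgebras in the Yangian}
The transfer matrices of the $XXX$ spin chain with twist $C$ generate a commutative subalgebra $B(C)$ of the Yangian. It acts on tensor products of evaluation modules
\[
V=V_{\la_1}(z_1)\otimes\dots\otimes V_{\la_k}(z_k).
\]
Let $S$ be the torus of unitary diagonal matrices, and let $S^{\mathrm{reg}}\subset S$ consist of those with distinct eigenvalues. Suppose that
\begin{equation}\label{shifts}
\la_j=a_j\varpi_{m_j},\qquad z_j\in\tfrac12(a_j-m_j)+i\R .
\end{equation}
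Ilin, Mashanova-Golikova and Rybnikov \cite[Theorem B]{imr} showed that for generic such $z_j$ and all $C\in S^{\mathrm{reg}}$, the algebra $B(C)$ has simple spectrum on $V$. Write $\CE_C(\ul\la)$ for its set of eigenlines.

\subsection{Kirillov--Reshetikhin crystals from Bethe subalgebras}
Modulo scalars, a component of $S^{\mathrm{reg}}$ is an alcove with $n$ walls. On each wall $B(C)$ commutes with a copy of $\fsl_2$, which arranges the eigenlines into strings. Carrying these strings back inside makes $\CE_C(\ul\la)$ an $\hsl_n$-crystal. This construction and the following theorem are due to Krylov, Mashanova-Golikova and Rybnikov \cite[Theorem A]{kmr}.

\begin{thmx}[Theorem \ref{main}]\label{A}
Let $\la_1,\dots,\la_k$ be multiples of fundamental weights. There is a number $N$ with the following property. If the $z_j$ satisfy \eqref{shifts} and $\on{Im}z_j-\on{Im}z_{j+1}\ge N$ for all $j$, then the crystal $\CE_C(\ul\la)$ is defined for every $C\in S^{\mathrm{reg}}$, and:

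(a) $\CE_C(\la_j)\simeq\bB_{\la_j}$ for each $j$;

(b) there is a canonical isomorphism of $\hsl_n$-crystals
\[
\CE_C(\ul\la)\simeq\CE_C(\la_1)\otimes\dots\otimes\CE_C(\la_k).
\]
Hence $\CE_C(\ul\la)\simeq\bB_{\la_1}\otimes\dots\otimes\bB_{\la_k}$.
\end{thmx}

The hypothesis in \cite{kmr} reads $\on{Im}z_1\gg\dots\gg\on{Im}z_k$. Here one bound $N$ serves for all ratios of the gaps, and no genericity is needed.

\subsection{The proof via Gaudin subalgebras}
The only earlier proof known to us is that of \cite{kmr}. It constructs universal inhomogeneous Gaudin subalgebras of $U(\mathfrak g[t])$ from the Feigin--Frenkel center, computes their Poincar\'e series, and identifies them with limits of Bethe subalgebras. It then imports the identification of the finite crystals, and their tensor product rule, from the work of Halacheva, Kamnitzer, Rybnikov and Weekes \cite{hkrw}. We use none of these steps. The degeneration theorem of \cite{kmr} and the applications to monodromy given there are separate results, which we do not reprove.

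\subsection{The proof via Jacobi matrices}
The algebra $B(C)$ contains a quadratic Hamiltonian with simple poles on the walls. Near certain corners of the parameter space, with local coordinates $r,s\ge0$, it is a multiple of
\[
K'/s-K/r+O(1).
\]
On each joint eigenspace at the corner, one of $K,K'$ is diagonal and the other is a Jacobi matrix. So the eigenvalues of $tK'-(1-t)K$ never cross, and the eigenlines are ordered in opposite ways by $K$ on one edge and by $K'$ on the other. We apply this twice.
\begin{itemize}
\item Where two adjacent walls meet, $K$ and $K'$ measure the lengths of strings of the two colours. Their opposite orders characterize the crystals of $\fsl_3$. Normality of a crystal can be tested in rank two, and (a) follows.
\item Where a wall meets the locus $\on{Im}(z_1-z_2)=\infty$, the operator $K'$ is the weight of the first tensor factor. Now the opposite orders are exactly the tensor product rule, and (b) follows.
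\end{itemize}

Besides textbook formulas and the definition of $\bB_\la$, we quote two results. One is the rank two criterion for normality (Proposition \ref{ranktwo}). The other is the cyclic vector theorem of Feigin, Frenkel and Rybnikov for a single irreducible module (Proposition \ref{ffr}). The latter serves only to prove simplicity of spectra, which \cite{kmr} takes from \cite{imr} and which is needed to state the theorem.

\begin{Rem}
Several ingredients have precedents. The tensor product rule for $\fsl_2$ Bethe vectors goes back to Varchenko \cite{va}. Computing transport along a real edge from the order of eigenvalues is an idea from Rybnikov's treatment of the $\fsl_2$ Gaudin model \cite{ry}; for the tridiagonal matrices of that model see also \cite{at}. Corners of two-parameter families are blown up in \cite{hkrw,kmr} too. Lemma \ref{unique} is a form of the uniqueness arguments in \cite{sh} and \cite[Section 9]{kmr}. What we add is that one lemma on Jacobi matrices, applied directly to $B(C)$, determines the whole crystal.
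\end{Rem}

\subsection{Structure of the paper}
Section \ref{bethe} writes down the elements of $B(C)$ that we need. Section \ref{spectra} proves a uniform version of the simplicity of spectra. Section \ref{crystals} collects the combinatorics, and Section \ref{structure} defines the crystal of eigenlines. The lemma on Jacobi matrices occupies Section \ref{corner}, and Section \ref{identification} deduces Theorem \ref{A} from it.

\subsection{Notation}
We work with $\gl_n$, $n\ge2$, and view $a\varpi_m$ as the partition with $m$ rows of length $a$. The diagonal subalgebra is $\fh$, and $\fz(C)\subset\gl_n$ is the centralizer of $C$. A matrix $C$ is \emph{regular} if $\dim\fz(C)=n$. The letter $i$ always means $\sqrt{-1}$, and indices such as $p+1$ are read modulo $n$. A commuting family of operators has \emph{simple spectrum} if it is diagonalizable with one-dimensional joint eigenspaces.

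\section{Bethe subalgebras in type $A$}\label{bethe}

\subsection{Definitions}
We follow \cite[Chapter 1]{mo}. Let $T(u)=(t_{pq}(u))$ be the matrix of generating series $t_{pq}(u)=\delta_{pq}+\sum_{r\ge1}t_{pq}^{(r)}u^{-r}$ of $Y(\gl_n)$. The elements $E_{pq}=t_{pq}^{(1)}$ span $\gl_n$. For $I=\{p_1<\dots<p_d\}$ and $J=\{q_1<\dots<q_d\}$, the quantum minor is
\begin{equation}\label{minor}
\begin{split}
t^I_J(u)&=\sum_{\sigma\in S_d}\on{sgn}\sigma\cdot t_{p_{\sigma(1)}q_1}(u)\cdots t_{p_{\sigma(d)}q_d}(u-d+1)\\
&=\sum_{\sigma\in S_d}\on{sgn}\sigma\cdot t_{p_1q_{\sigma(1)}}(u-d+1)\cdots t_{p_dq_{\sigma(d)}}(u).
\end{split}
\end{equation}
Both expressions are skew-symmetric in each list of indices. For $C\in GL_n$, let $C^J_I$ be its minor with rows $J$ and columns $I$, and put
\begin{equation}\label{tau}
\tau_d(u,C)=\sum_{|I|=|J|=d}C^J_I\,t^I_J(u),\qquad 0\le d\le n .
\end{equation}
The coefficients of these series commute \cite{no} and generate the Bethe subalgebra $B(C)$, which does not change when $C$ is rescaled. The adjoint action of $g\in GL_n$ carries $\tau_d(u,C)$ to $\tau_d(u,(g^{\top})^{-1}Cg^{\top})$. The Bethe subalgebra of $Y(\fsl_n)$ differs from $B(C)$ only by central elements, which act on our modules by scalars.

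\subsection{Central elements and quadratic Hamiltonians}
For $p\ne q$ put $\kappa_{pq}=\frac12(E_{pq}E_{qp}+E_{qp}E_{pq})$. The next lemma is known, see \cite{ir} and \cite{mtv}; one computation proves both parts.

\begin{Lem}\label{elements}
Let $C=\on{diag}(c_1,\dots,c_n)$.

(a) The algebra $B(C)$ commutes with $\fz(C)$ and contains the center of $U(\fz(C))$.

(b) If the $c_p$ are distinct, then $B(C)$ contains $\fh$ and the elements
\begin{equation}\label{ham}
H_p=t_{pp}^{(2)}+\sum_{q\ne p}\frac{c_q}{c_p-c_q}\,\kappa_{pq}.
\end{equation}
\end{Lem}

\begin{proof}
Commutation with $\fz(C)$ follows from equivariance. Let $\xi_p\in\{0,1\}$ indicate whether $p\in I$, let $\xi_J=\prod_{p\in J}\xi_p$, and put $\tilde t_{pq}=t_{pq}-\delta_{pq}$. By \eqref{minor},
\[
t^I_I(u)=\sum_J\xi_J\sum_{\sigma\in S(J)}\on{sgn}\sigma\prod_{p\in J}\tilde t_{\sigma(p)p}(u-\xi_1-\dots-\xi_{p-1}),
\]
with the factors in increasing order of $p$. The coefficient of $u^{-r}$ is a polynomial in the $\xi_p$ of degree at most $r$, and its terms of degree $r$ involve only the generators $E_{pq}$. Using $\xi_p^2=\xi_p$, write it as $\sum_{|J|\le r}\xi_JP_{r,J}$, with $P_{r,J}$ independent of $I$. If $|J|=r$, then $P_{r,J}$ lies in $U(\gl_J)$, where $\gl_J$ is spanned by the $E_{pq}$ with $p,q\in J$, and its symbol is the principal minor $\det(E_{pq})_{p,q\in J}$.

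Multiply by $\prod_{p\in I}(-c_p/v)$, sum over $I$, and divide by $\prod_p(1-c_p/v)$. We find that the rational function
\[
\Phi_r(v)=\sum_{|J|\le r}P_{r,J}\prod_{p\in J}\frac{c_p}{c_p-v}
\]
takes values in $B(C)$. So all its Laurent coefficients lie in $B(C)$.

Let $c$ be an eigenvalue of $C$ and $D=\{p:c_p=c\}$. For $1\le r\le|D|$, the coefficient of $c^r(c-v)^{-r}$ in $\Phi_r$ is $\sum_{J\subset D,\,|J|=r}P_{r,J}$. These elements of $U(\gl_D)$ commute with $\gl_D$, and their symbols generate $S(\gl_D)^{\gl_D}$. Hence they generate the center of $U(\gl_D)$. This proves (a), and shows that $\fh\subset B(C)$ when the $c_p$ are distinct.

Finally, $P_{2,\{p\}}=t_{pp}^{(2)}$, and for $p<q$ we have $P_{2,\{p,q\}}=(E_{pp}+1)E_{qq}-E_{qp}E_{pq}\in-\kappa_{pq}+U(\fh)$. So the residue of $\Phi_2$ at $v=c_p$ is $-c_pH_p$ modulo $U(\fh)$.
\end{proof}

\section{Simplicity of spectra}\label{spectra}

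This section gives a version of \cite[Theorem B]{imr} that is uniform in $C$ and in the gaps between the $z_j$.

\subsection{Transfer operators}
A common shift of the $z_j$ does not change the image of $B(C)$ in $\on{End}V$. So we may rewrite \eqref{shifts} as
\[
z_j=\zeta_j+iy_j,\qquad \zeta_j=\tfrac12(a_j-m_j+n),\qquad y_j\in\R .
\]
Let $E^{(j)}$ be the matrix $(E_{pq})$ acting in the $j$-th factor of $V$. Then
\begin{equation}\label{T}
T(u)=\Bigl(1+\frac{E^{(1)}}{u-z_1}\Bigr)\cdots\Bigl(1+\frac{E^{(k)}}{u-z_k}\Bigr),\qquad
t_{pp}^{(2)}=\sum_jz_jE_{pp}^{(j)}+\sum_{j<l}(E^{(j)}E^{(l)})_{pp}.
\end{equation}
We give $V$ the product of the Hermitian forms for which $E_{pq}^*=E_{qp}$.

Assume $y_1>\dots>y_k$ and put $s_j=1/(y_j-y_{j+1})$. The \emph{transfer operators} are
\[
\tau_d(z_j+u,C)\in\on{End}V,\qquad 1\le d\le n,\quad 1\le j\le k,\quad u\in[n,\infty).
\]
They depend only on $C$ and $\ul s=(s_1,\dots,s_{k-1})$, and they generate the image of $B(C)$. A factor in \eqref{T} tends to $1$ as $u-z_l\to\infty$, so the transfer operators extend continuously to $\ul s\in[0,\infty)^{k-1}$. Let $B(C,\ul s)$ be the commutative algebra they generate. When $s_l=0$, it is the tensor product of the corresponding algebras for $(\la_1,\dots,\la_l)$ and $(\la_{l+1},\dots,\la_k)$.

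\begin{Lem}[cf.\ \cite{kr,imr}]\label{normal}
For $C\in S$, the algebra $B(C,\ul s)$ is closed under adjoints. In particular, it is diagonalizable.
\end{Lem}

\begin{proof}
We may assume that all $s_j>0$. The module $(\C^n)^*\otimes V_{a\varpi_m}$ has two irreducible summands. Comparing Casimir eigenvalues shows that the Hermitian operator $E=(E_{pq})$ acts on them by $0$ and $a-m+n$. Thus $(E^{(j)}-\zeta_j)^2$ is a scalar. For real $u$ it follows, factor by factor, that $T(u)^*T(-u)$ is a scalar on $\C^n\otimes V$.

Let $\omega$ be the automorphism $T(u)\mapsto T(-u)^{-1}$ of the Yangian. We have shown that $t_{pq}(u)^*=f(u)\,\omega(t_{qp}(u))$ on $V$, with $f$ scalar. Taking the adjoint of the first line of \eqref{minor} gives the second line, with both lists reversed. So $t^I_I(u)^*$ is a multiple of $\omega(t^I_I(u))$, by a factor depending only on $u$ and $|I|$. Jacobi's identity for quantum minors \cite[Theorem 1.10.7]{mo} states that
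\[
\on{qdet}T(n-1-u)\cdot\omega(t^I_I(u))=t^{I^c}_{I^c}(n-1-u),
\]
and the quantum determinant acts on $V$ by a scalar. Since $\overline{C^I_I}=C^{I^c}_{I^c}/\det C$, the adjoint of $\tau_d(u,C)$ is proportional to $\tau_{n-d}(n-1-u,C)$.
\end{proof}

\begin{Rem}
In \cite[Section 14]{kmr} the real parts of the $z_j$ are quoted from \cite{imr}, but are printed without the factor $\frac12$. Our \eqref{shifts} is the condition of \cite{imr}, and the proof above confirms it.
\end{Rem}

\subsection{Cyclic vectors}
We quote \cite[Corollary 3]{ffr}, with the generators of the shift of argument subalgebra given in \cite[Theorem 3.1]{fm}.

\begin{Prop}\label{ffr}
Let $\mu$ be a regular $n\times n$ matrix, not necessarily semisimple. The subalgebra of $U(\gl_n)$ generated by the coefficients of the column determinant $\on{cdet}(-\partial_v+\mu+E/v)$ has a cyclic vector in every finite-dimensional irreducible module.
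\end{Prop}

For $T(u)=1+E/u$, Laplace expansion and the relation $(-\partial_v+E/v)v^{-u}=(u+E)v^{-u-1}$ give
\[
\on{cdet}(-\partial_v+C^{-1}+E/v)\,v^{-u}=\frac1{\det C}\sum_{d=0}^nu(u+1)\cdots(u+d-1)\,\tau_d(u+d-1,C)\,v^{-u-d}.
\]
So for $\mu=C^{-1}$ the subalgebra in Proposition \ref{ffr} lies in the image of $B(C)$. Hence $B(C)$ has a cyclic vector in $V_\la(z)$ for every regular $C\in GL_n$.

\begin{Lem}\label{cyclic}
There is $\delta\in(0,1]$ such that $B(C,\ul s)$ has a cyclic vector in $V$ for all $\ul s\in[0,\delta]^{k-1}$ and all regular $C\in GL_n$ with eigenvalues on the unit circle.
\end{Lem}

\begin{proof}
By equivariance we may assume that $C$ is a companion matrix. The companion matrices with eigenvalues on the unit circle are regular and form a compact set. For each of them $B(C,\ul 0)$ has a cyclic vector, namely a tensor product of cyclic vectors. Having a cyclic vector is an open condition on $(C,\ul s)$, so compactness provides $\delta$.
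\end{proof}

The passage to companion matrices follows \cite{ffr}, where the Kostant slice is used; see also \cite{rv}. From now on we fix one $\delta$ that works for all the sequences $(\la_j,\dots,\la_l)$, and put $N=1/\delta$.

\begin{Prop}\label{spectrum}
Let $C\in S$ and $\ul s\in[0,\delta]^{k-1}$.

(a) If $C$ is regular, then $B(C,\ul s)$ has simple spectrum.

(b) If all $s_j>0$, then each joint eigenspace of $B(C,\ul s)$ is an irreducible $\fz(C)$-module.
\end{Prop}

\begin{proof}
Part (a) follows from Lemmas \ref{normal} and \ref{cyclic}. For (b), let $M$ be a joint eigenspace. By Lemma \ref{elements}(a), it is a direct sum of copies of one irreducible $\fz(C)$-module.

Form $C'$ from $C$ by putting a $1$ in position $(p,q)$ whenever $p<q$ are consecutive indices with the same eigenvalue. Then $C'$ is regular and upper triangular. Grade $V$ by the eigenvalues of $\sum_pp\,E_{pp}$. By \eqref{tau}, the difference $\tau_d(u,C')-\tau_d(u,C)$ strictly raises the degree. So $B(C',\ul s)$ preserves the filtration by the subspaces $V_{\ge m}$, and its generators act on the graded pieces as those of $B(C,\ul s)$ do.

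Let $M'$ be the generalized eigenspace of $B(C',\ul s)$ with the same eigenvalues as $M$. Taking generalized eigenspaces is exact, so $\on{gr}M'=M$. The lowest graded piece of $M$ is therefore a quotient of the $B(C',\ul s)$-module $M'$, and hence of $V$. It is cyclic by Lemma \ref{cyclic}, and the generators act on it by scalars. So it is a line. Every irreducible summand of $M$ contributes to this piece, so there is only one summand.
\end{proof}

\section{Crystals}\label{crystals}

\subsection{Definitions and known facts}
For a \emph{colour} $p\in\Z/n\Z$, let $\alpha_p=\epsilon_p-\epsilon_{p+1}\in\Z^n$. A \emph{crystal} with a given set of colours is a finite set $B$ with a map $\wt=(\wt_1,\dots,\wt_n)\colon B\to\Z^n$ and mutually inverse partial maps $e_p,f_p$, such that
\[
\wt(e_pb)=\wt(b)+\alpha_p,\qquad \varphi_p(b)-\eps_p(b)=\wt_p(b)-\wt_{p+1}(b).
\]
Here $\eps_p(b)$ and $\varphi_p(b)$ count how many times $e_p$ and $f_p$ can be applied to $b$. An \emph{$\hsl_n$-crystal} uses all $n$ colours. A \emph{level} of $B$ is a fibre of $\wt$.

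A proper subset of the colours gives the simple roots of a Levi subalgebra of $\gl_n$. A crystal with these colours is \emph{normal} if it is the crystal of a finite-dimensional representation of that subalgebra. A normal crystal is determined by its character, and every crystal with one colour is normal.

\begin{Prop}[{\cite[Proposition 2.4.4]{kmn1}, see also \cite{st}}]\label{ranktwo}
A crystal with a proper set of colours is normal if its restriction to every set of at most two colours is normal.
\end{Prop}

The Kirillov--Reshetikhin crystal $\bB_\la$ is $B_\la$ together with $e_0=\on{pr}^{-1}e_1\on{pr}$ and $f_0=\on{pr}^{-1}f_1\on{pr}$, where $\on{pr}$ is promotion. We need only that it has the character of $V_\la$ and is normal for every proper set of colours \cite{kmn2,sh}.

We use Kashiwara's tensor product rule: $e_p$ acts on the first factor of $b'\otimes b''$ if $\varphi_p(b')\ge\eps_p(b'')$, and on the second otherwise. Thus
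\begin{equation}\label{rule}
\eps_p(b'\otimes b'')=\eps_p(b')+\max\bigl(0,\eps_p(b'')-\varphi_p(b')\bigr).
\end{equation}

\subsection{Recognizing a crystal from an order}
Call two real functions on a finite set \emph{opposite} if both are injective and they order the set in opposite ways.

\begin{Lem}\label{order}
Let $\phi\colon B\to B'$ be a weight-preserving bijection of crystals. Suppose that $\eps_p$ is injective on each level of $B$ and of $B'$, and that $\phi$ preserves the resulting orders. Then $\phi$ commutes with $e_p$ and $f_p$.
\end{Lem}

\begin{proof}
The character determines the $p$-strings, and hence the set of values of $\eps_p$ on each level. So $\phi$ preserves $\eps_p$. If $\eps_p(b)>0$, then $e_pb$ is the only element of weight $\wt(b)+\alpha_p$ on which $\eps_p$ equals $\eps_p(b)-1$.
\end{proof}

\begin{Lem}\label{recognize}
(a) Let $B$ be a $\gl_3$-crystal with colours $1,2$ and with the character of $V_\mu$. If $\eps_1$ and $\eps_2$ are opposite on each level, then $B\simeq B_\mu$.

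(b) Let $B'$ and $B''$ be $p$-strings, and give $B'\times B''$ a crystal structure of colour $p$ with weight $\wt(b')+\wt(b'')$. If $\eps_p$ and $\wt_p(b')$ are opposite on each level, then this structure is $B'\otimes B''$.
\end{Lem}

\begin{proof}
By Lemma \ref{order}, it is enough to check that $B_\mu$ and $B'\otimes B''$ have the stated properties.

(a) A tableau of shape $\mu$ and weight $\nu$ is determined by the shape $(\beta_1,\beta_2)$ filled by its entries $1$ and $2$, and $\beta_1+\beta_2=\nu_1+\nu_2$. Its row reading word is
\[
3^{\mu_3}\ 2^{\beta_2}3^{\mu_2-\beta_2}\ 1^{\nu_1}2^{\beta_1-\nu_1}3^{\mu_1-\beta_1},\qquad \mu_3\le\beta_2\le\nu_1 .
\]
The bracketing rule gives $\eps_1=\beta_1-\nu_1$ and $\eps_2=\mu_1-\beta_1+\max(0,\mu_2-\nu_2)$. These are opposite.

(b) On a level, $b'$ determines $b''$, and the three sums $\eps_p(b')+\eps_p(b'')$, $\eps_p(b')+\varphi_p(b')$ and $\eps_p(b')+\wt_p(b')$ are constant. By \eqref{rule}, so is $\eps_p(b'\otimes b'')+\wt_p(b')$.
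\end{proof}

\begin{Lem}\label{unique}
Let $\la=a\varpi_m$. Suppose that an $\hsl_n$-crystal $B$ has the character of $V_\la$ and is normal for every proper set of colours. Then $B\simeq\bB_\la$.
\end{Lem}

\begin{proof}
Comparing characters gives two weight-preserving bijections $\phi,\psi\colon B\to\bB_\la$, where $\phi$ respects every colour except possibly $0$, and $\psi$ respects every colour except possibly $n-1$. Then $\psi^{-1}\phi$ is an automorphism for the colours $1,\dots,n-2$. The restriction of $V_\la$ to $\gl_{n-1}\oplus\gl_1$ is multiplicity free, so this automorphism fixes every highest weight element and is the identity. Hence $\phi=\psi$ respects all colours.
\end{proof}

\section{Crystal structure on $\CE_C(\ul\la)$}\label{structure}

\subsection{Fields of eigenlines}
Suppose that a commuting family of operators depends continuously on a point of a convex set and has simple spectrum everywhere. Near any point, some fixed linear combination of its members has distinct eigenvalues. So the eigenlines form a covering of the convex set, which must be trivial. We call its sections \emph{fields of eigenlines}.

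The closed alcove is the simplex $Q$ of all $x=(x_p)_{p\in\Z/n\Z}$ with $x_p\ge0$ and $\sum_px_p=2\pi$. For $x\in Q$, define $C(x)=\on{diag}(c_1,\dots,c_n)\in S$ by
\[
c_n=1,\qquad c_p=e^{ix_p}c_{p+1}.
\]
Up to a scalar and a permutation, every element of $S^{\mathrm{reg}}$ is $C(x)$ for an interior point $x$. Permutation matrices acting on $V$ carry everything below to the other alcoves.

Let $X$ be the set of $(x,\ul s)\in Q\times[0,\delta]^{k-1}$ such that either
\begin{itemize}
\item all $x_p$ are positive, or
\item all $s_j$ are positive, and no two consecutive coordinates $x_p,x_{p+1}$ both vanish.
\end{itemize}
This set is convex. Let $\CF(x,\ul s)$ be the commuting family made of the transfer operators at $(C(x),\ul s)$ and the operators $E_{11},\dots,E_{nn}$. By Proposition \ref{spectrum}, it has simple spectrum at every point of $X$. Indeed, in the second case $\fz(C(x))$ is a sum of copies of $\gl_1$ and $\gl_2$, whose irreducible modules have one-dimensional weight spaces.

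Let $\CE(\ul\la)$ index the fields of eigenlines $L_b$ of $\CF$ on $X$, and let $\wt(b)$ be the weight of $L_b$. Evaluation at a point identifies $\CE(\ul\la)$ with $\CE_C(\ul\la)$, for any $C=C(x)\in S^{\mathrm{reg}}$ and any $z_j$ as in Theorem \ref{A}.

\subsection{Crystal operators}
On the convex wall $X_p=X\cap\{x_p=0\}$, the operator $E_{p,p+1}$ commutes with the transfer operators. So it sends each eigenline to an eigenline or to zero. Which of the two happens is decided by the eigenvalue of $E_{p,p+1}^*E_{p,p+1}$ on $L_b$. This eigenvalue is continuous and lies in a finite set, so it is constant on $X_p$. The same holds for $E_{p+1,p}$. We can therefore define partial maps $e_p,f_p$ on $\CE(\ul\la)$ by
\[
L_{e_pb}=E_{p,p+1}L_b,\qquad L_{f_pb}=E_{p+1,p}L_b\qquad\text{on }X_p .
\]
Each $p$-string consists of the weight lines of an irreducible $\fsl_2$-module. So $\CE(\ul\la)$ is an $\hsl_n$-crystal with the character of $V$.

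On $X_p$, the operator $\kappa_{p,p+1}$ acts on $L_b$ by $\eps_p\varphi_p+\frac12(\eps_p+\varphi_p)$. Since $\varphi_p-\eps_p$ is constant on a level,
\begin{equation}\label{monotone}
\text{on each level, the eigenvalue of $\kappa_{p,p+1}$ is a strictly increasing function of $\eps_p$.}
\end{equation}

\begin{Rem}
This is the crystal of \cite[Section 16]{kmr}. There one passes to the limit of $B(C)$ at a generic point $C_0$ of a wall. That limit is commutative and contains $B(C_0)$ and $\fh$, so its eigenlines are ours. The crystal operators are then defined as the steps to the neighbouring weights within an eigenspace of $B(C_0)$. By Proposition \ref{spectrum}(b), these steps are made by $E_{p,p+1}$ and $E_{p+1,p}$.
\end{Rem}

\section{Limits to a corner}\label{corner}

Let $\Delta$ be the triangle $r,s\ge0$, $r+s\le\delta$, and let $\Delta^\times=\Delta\setminus\{(0,0)\}$. Let $\CF(r,s)$ be a commuting family of operators on $V$ that depends continuously on $(r,s)\in\Delta$, has simple spectrum on $\Delta^\times$, and is diagonalizable at the origin. Assume that there are Hermitian operators $K,K'$ with the following two properties.
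\begin{enumerate}
\item[(H)] For $r,s>0$ there is an operator $H(r,s)$, continuous in $(r,s)$ and commuting with $\CF(r,s)$, such that $H(r,s)-(K'/s-K/r)$ is bounded.
\item[(J)] Each joint eigenspace $U$ of $\CF(0,0)$ is preserved by $K$ and $K'$. In some basis of $U$, one of them is diagonal with distinct entries, and the other is tridiagonal with no zero on the subdiagonal.
\end{enumerate}

\begin{Lem}\label{key}
Let $L$ be a field of eigenlines of $\CF$ on $\Delta^\times$.

(a) At the origin, the eigenvalues of $\CF$ on $L$ converge to those on some $U$; we say that $L$ \emph{belongs to} $U$. Exactly $\dim U$ fields belong to $U$.

(b) The operator $K$ acts on the lines $L(0,s)$ by a constant $\gamma(L)$, and $K'$ acts on the lines $L(r,0)$ by a constant $\gamma'(L)$. On the set of fields belonging to $U$, the functions $\gamma$ and $\gamma'$ are opposite.
\end{Lem}

\begin{proof}
Put $r=\rho t$ and $s=\rho(1-t)$, with $(\rho,t)$ in the rectangle $[0,\delta]\times[0,1]$. By (H),
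\[
G:=\rho t(1-t)H=tK'-(1-t)K+O\bigl(\rho t(1-t)\bigr).
\]
So $G$ extends continuously to the closed rectangle, and equals $tK'-(1-t)K$ on the three sides $\rho=0$, $t=0$ and $t=1$. By continuity it commutes with $\CF$ everywhere.

An eigenvector of a tridiagonal matrix with no zero on the subdiagonal is determined by its eigenvalue and its last coordinate. Hence, by (J), the Hermitian operator $tK'-(1-t)K$ has distinct real eigenvalues on $U$ for every $t\in[0,1]$. It follows that $\CF$ and $G$ together have simple spectrum on the whole rectangle. So every $L$ extends continuously to it. Along the side $\rho=0$ the line $L$ stays in one $U$, which proves (a).

On the side $t=0$ we have $G=-K$, and on the side $t=1$ we have $G=K'$. On each of these sides the eigenvalue of $G$ on $L$ is continuous and lies in a finite set, so it is constant. Along the side $\rho=0$ the eigenvalues of $G|_U$ stay real and distinct, so they keep their order. Thus $-\gamma$ and $\gamma'$ are injective and define the same order.
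\end{proof}

\section{Identification of $\CE_C(\ul\la)$ with the tensor product of KR crystals}\label{identification}

We apply Lemma \ref{key} to the family $\CF$ of Section \ref{structure}, restricted to two kinds of triangles. In both cases $\Delta^\times$ lies in $X$, and $\CF$ is diagonalizable at the origin by Lemma \ref{normal}. We write $C_0$ for the value of $C(x)$ at the origin.

\subsection{Two walls}

\begin{Prop}\label{levi}
The crystal $\CE(\ul\la)$ is normal for every proper set of colours.
\end{Prop}

\begin{proof}
By Proposition \ref{ranktwo}, we may assume that $n\ge3$ and that there are two colours $p,q$. Fix $\ul s$ with all $s_j>0$.

If $p$ and $q$ are not adjacent, take a point of $X$ where $x_p$ and $x_q$ are the only vanishing coordinates. There each eigenspace of the transfer operators is an irreducible module over two commuting copies of $\fsl_2$. Its weight lines form a product of two strings, which is normal.

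Now let $q=p+1$. Put $x_p=r$ and $x_{p+1}=s$, and take the other coordinates equal to $(2\pi-r-s)/(n-2)$. Only two terms of $H_{p+1}$ in \eqref{ham} are unbounded, so
\[
iH_{p+1}=\frac{i\,\kappa_{p,p+1}}{e^{-ir}-1}+\frac{i\,\kappa_{p+1,p+2}}{e^{is}-1}+O(1)=\frac{\kappa_{p+1,p+2}}{s}-\frac{\kappa_{p,p+1}}{r}+O(1).
\]
Thus (H) holds with $K=\kappa_{p,p+1}$ and $K'=\kappa_{p+1,p+2}$.

We check (J). The algebra $\fz(C_0)$ is the sum of $\fh$ and the copy of $\gl_3$ on the indices $p,p+1,p+2$, which we rename $1,2,3$. By Proposition \ref{spectrum}(b), each $U$ is a weight space in an eigenspace $M\simeq V_\mu$ of $B(C_0,\ul s)$. Let $\nu$ be its weight. The Gelfand--Tsetlin basis of $U$ is indexed by the middle rows $(\beta_1,\beta_2)$ with
\[
\mu_1\ge\beta_1\ge\mu_2\ge\beta_2\ge\mu_3,\qquad \beta_1\ge\nu_1\ge\beta_2,\qquad \beta_1+\beta_2=\nu_1+\nu_2 .
\]
So $\beta_1$ runs over an interval of integers. The operator $K$ is diagonal with distinct entries, because these vectors lie in $\fsl_2$-modules of distinct dimensions $\beta_1-\beta_2+1$.

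By the Gelfand--Tsetlin formulas \cite[Theorem 2.3]{mo2}, $E_{23}$ sends a pattern to a combination of the patterns obtained by raising $\beta_1$ or $\beta_2$ by one, and $E_{32}$ lowers them in the same way. Every admissible pattern occurs with a nonzero coefficient. On $U$, the operator $K'$ differs from $E_{32}E_{23}$ by a scalar, so it is tridiagonal. Its entry from $(\beta_1,\beta_2)$ to $(\beta_1+1,\beta_2-1)$ comes from the single path through $(\beta_1+1,\beta_2)$. That pattern is admissible when the two ends are, so the entry is nonzero. This proves (J).

Let $\CE_M$ be the set of $b$ for which $L_b$ belongs to a weight space of $M$. By Lemma \ref{key}(a), it has the character of $M$. It is stable under $e_p,f_p$, since these preserve the eigenvalues of the transfer operators along the edge $r=0$. The edge $s=0$ shows the same for $e_{p+1},f_{p+1}$. By Lemma \ref{key}(b) and \eqref{monotone}, the functions $\eps_p$ and $\eps_{p+1}$ are opposite on each level of $\CE_M$. Hence $\CE_M\simeq B_\mu$ by Lemma \ref{recognize}(a).
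\end{proof}

\subsection{A wall and an infinite gap}
Let $k\ge2$ and $\ul\la''=(\la_2,\dots,\la_k)$. On the face $s_1=0$ of $X$, each field of eigenlines is a tensor product $L_b=L_{b'}\otimes L_{b''}$. This gives a weight-preserving bijection
\begin{equation}\label{split}
\CE(\ul\la)\longrightarrow\CE(\la_1)\times\CE(\ul\la''),\qquad b\mapsto(b',b'').
\end{equation}

\begin{Prop}\label{tensor}
The bijection \eqref{split} is an isomorphism of $\hsl_n$-crystals $\CE(\ul\la)\simeq\CE(\la_1)\otimes\CE(\ul\la'')$.
\end{Prop}

\begin{proof}
Fix a colour $p$, and fix $y_2,\dots,y_k$ with gaps at least $N$. Put $x_p=r$, take the other coordinates equal to $(2\pi-r)/(n-1)$, and put $s_1=s$, so that $y_1=y_2+1/s$. By \eqref{ham} and \eqref{T},
\[
-iH_p=-iz_1E_{pp}^{(1)}-\frac{i\,\kappa_{p,p+1}}{e^{ir}-1}+O(1)=\frac{E_{pp}^{(1)}}{s}-\frac{\kappa_{p,p+1}}{r}+O(1).
\]
Thus (H) holds with $K=\kappa_{p,p+1}$ and $K'=E_{pp}^{(1)}$.

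At the origin, each $U$ is a weight space of some $M'\otimes M''$, where $M'$ and $M''$ are eigenspaces of $B(C_0)$ in $V_{\la_1}$ and in $V_{\la_2}(z_2)\otimes\dots\otimes V_{\la_k}(z_k)$. By Proposition \ref{spectrum}(b), both are irreducible under the $\fsl_2$ of colour $p$. Take the basis of $U$ made of products of weight vectors, ordered by the weight of the first factor. In it $K'$ is diagonal with distinct entries, while the off-diagonal part of $K$ is
\[
E_{p,p+1}\otimes E_{p+1,p}+E_{p+1,p}\otimes E_{p,p+1}.
\]
This links each basis vector to its neighbours with nonzero coefficients, so (J) holds.

Let $B'\subset\CE(\la_1)$ and $B''\subset\CE(\ul\la'')$ be the $p$-strings formed by the weight lines of $M'$ and $M''$. Along the edge $s=0$ we have $L_b=L_{b'}\otimes L_{b''}$. So $L_b$ belongs to a weight space of $M'\otimes M''$ exactly when $(b',b'')\in B'\times B''$, and $\gamma'(L_b)=\wt_p(b')$.

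Along the edge $r=0$, the operators $e_p,f_p$ of $\CE(\ul\la)$ preserve the eigenvalues of the transfer operators. So they preserve the subset $B'\times B''$. By Lemma \ref{key}(b) and \eqref{monotone}, the functions $\eps_p(b)$ and $\wt_p(b')$ are opposite on each level of this subset. By Lemma \ref{recognize}(b), it is $B'\otimes B''$. The subsets $B'\times B''$ cover $\CE(\ul\la)$, and $p$ was arbitrary.
\end{proof}

\begin{Ex}
Let $n=2$ and $V=\C^2(z_1)\otimes\C^2(z_2)$, and put $y=y_1-y_2$. On the span of $v_1\otimes v_2$ and $v_2\otimes v_1$, up to an additive scalar,
\[
-2iH_1=\begin{pmatrix}y&-i-\cot(x_1/2)\\ i-\cot(x_1/2)&-y\end{pmatrix}.
\]
The lower eigenline tends to $v_2\otimes v_1$ as $y\to\infty$, and to the symmetric vector as $x_1\to0$. So $f_1(1\otimes1)=2\otimes1$. As $x_1\to2\pi$ it is the upper eigenline that becomes symmetric, so $f_0(2\otimes2)=1\otimes2$.
\end{Ex}

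\subsection{The main theorem}
At $\ul s=\ul0$, each eigenline is a product of eigenlines in the single factors. So moving the $z_j$ infinitely far apart defines a canonical bijection $\CE(\ul\la)\to\CE(\la_1)\times\dots\times\CE(\la_k)$.

\begin{Thm}\label{main}
Let $C\in S^{\mathrm{reg}}$, and let the $z_j$ satisfy \eqref{shifts} and $\on{Im}z_j-\on{Im}z_{j+1}\ge N$. Then $\CE_C(\la_j)\simeq\bB_{\la_j}$ for each $j$, and the canonical bijection is an isomorphism of $\hsl_n$-crystals
\[
\CE_C(\ul\la)\simeq\CE_C(\la_1)\otimes\dots\otimes\CE_C(\la_k)\simeq\bB_{\la_1}\otimes\dots\otimes\bB_{\la_k}.
\]
\end{Thm}

\begin{proof}
The first claim follows from Proposition \ref{levi} with $k=1$ and Lemma \ref{unique}. The canonical bijection for $\ul\la$ is \eqref{split} followed by the canonical bijection for $\ul\la''$. So the second claim follows from Proposition \ref{tensor} by induction on $k$.
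\end{proof}

\begin{Rem}
The tensor product rule printed in \cite[Section 9]{kmr} is the mirror image of Kashiwara's, which amounts to reversing the order of the factors. There is a unique isomorphism between a tensor product of Kirillov--Reshetikhin crystals and the reversed product, the combinatorial $R$-matrix (see \cite{sh}). Composing with it gives the canonical isomorphism of Theorem \ref{A} in that convention as well.
\end{Rem}

\end{document}
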